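# Optimal Subsampling for Gibbs Posteriors with Non-smooth Convex Losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many observations must be read to obtain one more draw from a Gibbs posterior built from $n$ losses on $\mathbb R^d$? We answer this question, up to logarithmic factors, for arbitrary convex losses whose sum is well conditioned at the scale of the posterior. The individual losses need not be smooth or Lipschitz, and the posterior need not be close to a Gaussian. Given a warm start and $O(\log(n/\varepsilon))$ passes over the data, a subsampled bouncy particle sampler produces each effective draw from $\tilde O(d)$ single-observation subgradients. The cost is polylogarithmic in $n$ and in the inverse total variation error $1/\varepsilon$. We also prove that every algorithm needs $\tilde\Omega(n+Nd)$ evaluations for $N$ effective draws. The main step is a set of importance weights, computed from second differences along a few random directions, under which one observation gives a subgradient estimate with small second moment in every direction.

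## 1 Introduction

Given convex losses $f_1,\dots,f_n:\mathbb R^d\to\mathbb R$, one for each observation, the Gibbs posterior is
$$\pi(\theta)\propto e^{-F(\theta)},\qquad F=\sum_{i=1}^n f_i .$$
A positive log-concave prior can be counted as one more term. Quantile regression and support vector machines lead to posteriors of this form with non-differentiable $f_i$.

Subsampling aims to make the cost of a posterior draw independent of $n$. The methods known to achieve this expand each loss around a reference point and bound the remainder by its derivatives. A kink makes the remainder large for the few observations near it, and these observations shape the posterior. We show that they can be identified in logarithmically many passes, using only convexity, and that about $d$ observations per draw are then sufficient and, in the worst case, necessary.

### 1.1 Related Work and Our Contribution

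Our starting point is the work of Zhao and Tang (2026), who analyze subsampling Metropolis–Hastings with subgradient control variates in fixed dimension. For the check loss and minibatch size $m$, their total variation bound is $\tilde O(\sqrt n/m+n/m^2)$. It therefore requires more than $\sqrt n$ observations per iteration, and its mixing counterpart assumes isoperimetry and one-step overlap for the full-data chain. Unlike ours, their results allow non-convex losses.

For smooth losses, costs essentially free of $n$ are known for the Zig-Zag process (Bierkens et al., 2019; Agrawal et al., 2024), for exact Metropolis–Hastings schemes (Cornish et al., 2019; Prado et al., 2024), and for variance-reduced Langevin dynamics (Lee et al., 2019). All of these bound derivatives of the individual losses, and the last has cost polynomial in $1/\varepsilon$. The high-accuracy samplers of Gopi et al. (2022) and Chen et al. (2026) allow non-smooth terms, but pay for the squared norm of the stochastic gradient. For quantile regression with uniform subsampling, that term is of order $nd$. The finite-sum bound of Chen et al. (2026) requires smooth terms and grows like $\sqrt{nd}$ in addition to its $\tilde O(n)$ term. Johndrow et al. (2020) prove negative results for several classes of subsampling chains. Bardenet et al. (2017) pose the open challenge of subsampling efficiently when the Bernstein–von Mises approximation is poor.

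We prove that $\tilde O(d)$ evaluations per effective draw suffice under conditions on the sum $F$ alone, and that this is optimal. This meets the challenge of Bardenet et al. for well-conditioned log-concave posteriors.

Several ingredients are borrowed. The bouncy particle sampler with subsampling is due to Bouchard-Côté et al. (2018) and Pakman et al. (2017). Sen et al. (2020) use importance weights in a piecewise deterministic sampler, and Monmarché et al. (2023) study softened bounces. Reading weights off a few random evaluations is an idea of Jambulapati et al. (2023) for sums of norms. Our convergence proof adapts the method of Dolbeault et al. (2015), applied to these samplers by Andrieu et al. (2021); see also Lu and Wang (2022) and Lu and Luo (2026). What is new is the control of arbitrary convex summands by their sum (Theorem 3), the resulting complexity bound, and the matching lower bound.

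### 1.2 Notation

Throughout, $d\ge2$ and $G\sim N(0,I_d)$. The letters $C,c$ denote positive universal constants that may change from line to line. The symbols $\tilde O,\tilde\Omega,\tilde\Theta$ hide powers of $\log(nNd\kappa/\varepsilon)$. We write $|\cdot|$ for the Euclidean norm, $t_\pm=\max(\pm t,0)$, and
$$\Delta_hf(\theta)=f(\theta+h)+f(\theta-h)-2f(\theta),\qquad \bar f(\theta)=\mathbb Ef(\theta+G).$$
The uniform law on the sphere $\mathbb S=\{|v|=\sqrt d\}$ is $\sigma$. Reflection in the hyperplane $g^\perp$ is $R_g$. The posterior mean is $\bar\theta$.

### 1.3 Organization

Section 2 gives the algorithm and the main results. Sections 3 and 4 treat the subgradient estimator and the mixing time. Section 5 verifies the assumptions for quantile regression. Proofs are in Appendices A and B.

## 2 Problem Setup and Overview of the Main Results

### 2.1 Assumptions and Cost Model

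One *call* takes $(i,\theta)$ and returns $f_i(\theta)$ and a subgradient $g_i(\theta)$, selected measurably. We work in coordinates, assumed known, in which the posterior has at most unit scale. In a regular model these are $\sqrt n$ times the usual coordinates, up to a constant.

**Assumption A.1 (Scale).** *$\pi$ is a probability measure and $\operatorname{Cov}(\pi)\preceq I_d$.*

**Assumption A.2 (Blurred risk).** *$\bar F$ is finite, and for a known $\kappa\ge1$,*
$$\Delta_h\bar F(\bar\theta)\le\kappa(1+|h|^2)\qquad\text{for all }h\in\mathbb R^d .$$

Both assumptions concern only the sum. They hold if $I_d\preceq\nabla^2F\preceq\kappa I_d$. They also hold with $\kappa=2$ for $F=\sqrt2\|\theta\|_1$, whose posterior is far from every Gaussian. In either case $F$ may be split into convex terms in any way.

**Definition.** *Random points $\theta_1,\dots,\theta_N$ form an $\varepsilon$-accurate effective sample if their joint law is within total variation distance $\varepsilon$ of the law of a sequence $\theta_1^*,\dots,\theta_N^*$ such that each $\theta_k^*\sim\pi$ and*
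$$|\operatorname{Cov}(\phi(\theta_j^*),\phi(\theta_k^*))|\le2^{-|j-k|}\operatorname{Var}_\pi\phi\qquad\text{for all }\phi\in L^2(\pi).$$

Every average over such a sequence is unbiased and satisfies
$$\operatorname{Var}\sum_{k=1}^N\phi(\theta_k^*)\le3N\operatorname{Var}_\pi\phi. \tag{1}$$

### 2.2 A Subsampled Bouncy Particle Sampler

Let $\nu_0\le M_0\pi$ be an initial law and let $0<\varepsilon\le1/10$. With sufficiently large universal constants $C_0,\dots,C_4$, set
$$\ell=C_0\log(2nNd\kappa M_0/\varepsilon),\quad\delta=e^{-\ell},\quad s=C_1\ell^2,\quad J=\lceil\log_2(40n/\varepsilon)\rceil,$$
$$B=C_2\kappa d\ell^3,\quad\lambda=B/d,\quad\Lambda=3B\sqrt{2\ell},\quad\tau=C_3\lambda\log d .$$
The constant $C_0$ is chosen last.

1. *Initialization.* Draw a reference point $\theta^\dagger\sim\nu_0$, a position $x\sim\nu_0$ and a velocity $v\sim\sigma$, independently.

2. *Weights.* Draw independent standard Gaussian vectors $G_1,\dots,G_J$ and compute
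$$w_i=\frac2n+\max_{j\le J}\Delta_{2sG_j}f_i(\theta^\dagger),\qquad S=\sum_iw_i,\qquad b=\sum_ig_i(\theta^\dagger).$$
Define the estimator
$$g(x,i)=b+\frac S{w_i}\big(g_i(x)-g_i(\theta^\dagger)\big).$$

3. *Dynamics.* Let $\dot x=v$. At rate $\lambda$, redraw $v\sim\sigma$. At rate $\Lambda$, draw an index $I$ with $\mathbb P(I=i)=w_i/S$ and a uniform unit vector $\xi$, and put $\hat g=g(x,I)+2B\xi$. Replace $v$ by $R_{\hat g}v$ with probability $\min\{1,\langle v,\hat g\rangle_+/\Lambda\}$.

4. *Output.* Return the positions at times $(\lceil2\ell\rceil+k)\tau$, for $k=1,\dots,N$. Abort if the rate-$\Lambda$ clock rings more than twice its expected number of times.

Step 2 takes $2J+1$ passes. Each ring of the rate-$\Lambda$ clock takes two calls.

### 2.3 Summary of Main Results

**Theorem 1.** *Let $f_1,\dots,f_n$ be convex, and suppose Assumptions A.1–A.2 hold.*

*(a) The algorithm returns an $\varepsilon$-accurate effective sample of size $N$ using at most*
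$$Cn\log(n/\varepsilon)+C\kappa^2\,Nd\,\ell^9$$
*calls.*

*(b) A variant returns $N$ points whose joint law is within $\varepsilon$ of $\pi^{\otimes N}$ using at most $Cn\log(n/\varepsilon)+C\kappa^2Nd^2\ell^9$ calls.*

A warm start can be replaced by a rough guess of the posterior mean.

**Corollary 1.** *Suppose that, instead of $\nu_0$, we are given a point within a known distance $R$ of $\bar\theta$. Then an $\varepsilon$-accurate effective sample of size $N$ can be produced with*
$$Cn\log(n/\varepsilon)+\tilde O(\kappa^2Nd)+\operatorname{poly}\big(\kappa,d,R,\log(n/\varepsilon)\big)$$
*calls.*

**Theorem 2.** *Let $n\ge d$ and $N\le2^{d-1}$. Suppose a randomized algorithm makes at most $Q$ calls and returns a $\frac1{10}$-accurate effective sample of size $N$ whenever the losses are convex, Assumptions A.1–A.2 hold with $\kappa=3$, and $|\bar\theta|\le4\sqrt d$. Then*
$$Q\ge c\Big(n+\frac{Nd}{\log^7(2N)}\Big).$$
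*This remains true if all losses are required to be $C^\infty$.*

**Remark 1.** For bounded $\kappa$, the optimal number of calls is therefore $\tilde\Theta(n+Nd)$ in the range of Theorem 2, once $n+Nd$ exceeds a fixed power of $d$. Up to logarithmic factors, non-smooth convex losses cost no more than smooth ones.

## 3 Control Variates and Posterior Approximation

The estimator $g(x,I)$ is unbiased for any positive weights. The next theorem shows that, with the weights of Step 2, its norm is $\tilde O(\kappa d)$, while its root mean square in each direction is only $\tilde O(\kappa\sqrt d)$.

**Theorem 3.** *Under Assumptions A.1–A.2, there are a convex Lipschitz function $U$ and a set $\mathcal O\subset\{|x-\bar\theta|\le2s\sqrt d\}$ with the following properties.*

*(a) The probability measure $\tilde\pi\propto e^{-U}$ satisfies $\tilde\pi\ge(1-4\delta)\pi$ and $\tilde\pi(\mathcal O)\ge1-4\delta$. Its Poincaré constant is at most $C\log d$.*

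*(b) With probability at least $1-\varepsilon/5$ over $(\theta^\dagger,G_1,\dots,G_J)$, there is a function $\tilde g(x,i)$, equal to $g(x,i)$ for $x\in\mathcal O$, such that*
$$\mathbb E_I\,\tilde g(x,I)=\nabla U(x)\ \text{ a.e.},\qquad|\tilde g|\le B,\qquad\mathbb E_I\,\tilde g\tilde g^{\top}\preceq\frac{B^2}dI_d. \tag{2}$$

**Remark 2.** The proof rests on two consequences of convexity. First, each loss is controlled on almost all of the posterior by its median at a dilated Gaussian point, and this median is seen by $O(\log(n/\varepsilon))$ evaluations. Second, a loss with a large slope in direction $u$ must reach its own weight at a short distance along $u$. All losses lie above their tangents, so these increases cannot cancel, and Assumption A.2 limits their total.

## 4 Mixing Time Analysis

Given $U$ and $\tilde g$ satisfying (2), put $\hat g=\tilde g(x,I)+2B\xi$. The *ideal process* on $\mathbb R^d\times\mathbb S$ has generator
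$$\mathcal Lf=v\cdot\nabla_xf+\mathbb E_{I,\xi}\big[\langle v,\hat g\rangle_+\big(f(x,R_{\hat g}v)-f(x,v)\big)\big]+\lambda(\Pi f-f),$$
where $\Pi f(x)=\int f(x,v)\,\sigma(dv)$ and $\lambda=B/d$. Write $\mathsf P_t$ for its semigroup.

**Proposition 1.** *Let $U$ be convex and Lipschitz, and let (2) hold. Suppose $\tilde\pi\propto e^{-U}$ satisfies a Poincaré inequality with constant $C_{\rm P}\ge\lambda^{-2}$. Then $\mu=\tilde\pi\otimes\sigma$ is invariant, and for every $f\in L^2(\mu)$ with mean zero,*
$$\|\mathsf P_tf\|_{L^2(\mu)}\le2\exp\Big(-\frac t{3200\lambda C_{\rm P}}\Big)\|f\|_{L^2(\mu)} .$$

**Remark 3.** The noise $2B\xi$ has mean zero and so does not change the target. Its role is to spread the bounces over all directions. The relaxation time is then $\tilde O(\kappa)$, and each unit of time costs $\tilde O(\kappa d)$ calls.

## 5 Example: Quantile Regression

**Assumption B (Regression model).** *The pairs $(X_i,Y_i)$ are i.i.d., with $Y=X^\top\theta^*+e$ and $\mathbb EXX^\top=I_d$. For a constant $L$, $\mathbb E\exp(\langle X,u\rangle^2/L^2)\le2$ for all unit $u$. Given $X$, the error $e$ has $q$-quantile zero, and has a density that is at most $L$ everywhere and at least $1/L$ on $[-1,1]$.*

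Take a flat prior and $f_i(\theta)=\rho_q(Y_i-X_i^\top\theta)$, where $\rho_q(r)=r(q-\mathbf 1\{r<0\})$.

**Theorem 4.** *Under Assumption B, there are constants $C_L,c_L>0$, depending only on $L$, such that the following holds if $n\ge C_Ld^2\log^3n$. With probability at least $1-1/n$, the posterior of $c_L\sqrt n\,\theta$ satisfies Assumptions A.1–A.2 with $\kappa\le C_L$.*

A call costs $O(d)$ operations here, and an index can be drawn in constant time from an alias table. An effective draw therefore costs $\tilde O(d^2)$ operations. Up to logarithmic factors, this is the cost of one draw from a Gaussian approximation with a dense Cholesky factor.

## 6 Conclusion

For convex losses with a well-conditioned sum, an effective posterior draw costs $\tilde\Theta(d)$ evaluations after logarithmically many passes. We have not optimized the logarithms or determined the optimal dependence on $\kappa$. For fully independent draws, a factor $d$ separates Theorem 1(b) from Theorem 2. Non-convex and discontinuous losses are outside the scope of our argument.

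## References

- Agrawal, Bierkens and Roberts (2024). Large sample scaling analysis of the Zig-Zag algorithm for Bayesian inference. arXiv:2411.14983.
- Andrieu, Durmus, Nüsken and Roussel (2021). Hypocoercivity of piecewise deterministic Markov process-Monte Carlo. *Ann. Appl. Probab.* 31.
- Bardenet, Doucet and Holmes (2017). On Markov chain Monte Carlo methods for tall data. *JMLR* 18.
- Bierkens, Fearnhead and Roberts (2019). The Zig-Zag process and super-efficient sampling for Bayesian analysis of big data. *Ann. Statist.* 47.
- Bouchard-Côté, Vollmer and Doucet (2018). The bouncy particle sampler. *JASA* 113.
- Chen, Chewi, Daskalakis and Rakhlin (2026). High-accuracy log-concave sampling with stochastic queries. arXiv:2602.14342.
- Cornish, Vanetti, Bouchard-Côté, Deligiannidis and Doucet (2019). Scalable Metropolis–Hastings for exact Bayesian inference with large datasets. *ICML*.
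- Dolbeault, Mouhot and Schmeiser (2015). Hypocoercivity for linear kinetic equations conserving mass. *Trans. AMS* 367.
- Eldan and Lehec (2014). Bounding the norm of a log-concave vector via thin-shell estimates. *GAFA Seminar Notes*; arXiv:1306.3696.
- Gopi, Lee and Liu (2022). Private convex optimization via exponential mechanism. *COLT*.
- Guédon (1999). Kahane–Khinchine type inequalities for negative exponent. *Mathematika* 46.
- Jambulapati, Lee, Liu and Sidford (2023). Sparsifying sums of norms. *FOCS*.
- Johndrow, Pillai and Smith (2020). No free lunch for approximate MCMC. arXiv:2010.12514.
- Klartag (2023). Logarithmic bounds for isoperimetry and slices of convex sets. *Ars Inveniendi Analytica*.
- Lee, Mangoubi and Vishnoi (2019). Online sampling from log-concave distributions. *NeurIPS*.
- Lovász and Simonovits (1993). Random walks in a convex body and an improved volume algorithm. *Random Structures Algorithms* 4.
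- Lu and Luo (2026). Windowed thinning and query complexity for the bouncy particle and Zigzag samplers. arXiv:2607.28413.
- Lu and Wang (2022). On explicit $L^2$-convergence rate estimate for piecewise deterministic Markov processes in MCMC algorithms. *Ann. Appl. Probab.* 32.
- Monmarché, Rousset and Zitt (2023). Exact targeting of Gibbs distributions using velocity-jump processes. *Stoch. PDE: Anal. Comp.* 11.
- Pakman, Gilboa, Carlson and Paninski (2017). Stochastic bouncy particle sampler. *ICML*.
- Prado, Nemeth and Sherlock (2024). Metropolis–Hastings with scalable subsampling. arXiv:2407.19602.
- Sen, Sachs, Lu and Dunson (2020). Efficient posterior sampling for high-dimensional imbalanced logistic regression. *Biometrika* 107.
- Vapnik (1998). *Statistical Learning Theory.* Wiley.
- Zhao and Tang (2026). Subsampling approximations to Gibbs posteriors with non-smooth losses. arXiv:2611.38721.

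## Appendix A. Proof of Main Results

### A.1 Auxiliary Facts on Log-concave Measures

Let $\nu$ be a log-concave probability measure on $\mathbb R^d$ with a density.

**(F1)** (Lovász and Simonovits, 1993; Guédon, 1999.) For every symmetric convex set $A$ and every $t\ge1$,
$$1-\nu(tA)\le(1-\nu(A))^{(t+1)/2}.$$
In particular, if a seminorm satisfies $\nu(\|x\|\le a)\ge\frac12$, then $\nu(\|x\|>ta)\le2^{-t/2}$ and $\int\|x\|^2d\nu\le Ca^2$.

**(F2)** (Klartag, 2023.) The Poincaré constant of $\nu$ is at most $C\log d\,\|\operatorname{Cov}\nu\|_{\rm op}$.

**(F3)** If $\nu$ is centered and $\operatorname{Cov}\nu\preceq I_d$, then $\int\|x\|\,d\nu\le C\log d\ \mathbb E\|G\|$ for every seminorm.

For norms, Eldan and Lehec (2014, Theorem 1 and its proof) give (F3) with the factor $C\tau_d\sqrt{\log d}$. Here $\tau_d$ is the supremum of $\|H\|_{\rm F}$ over $H=\mathbb E[XX^\top\langle X,u\rangle]$, with $X$ isotropic log-concave and $|u|=1$. By (F2),
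$$\|H\|_{\rm F}^2=\mathbb E[X^\top HX\langle X,u\rangle]\le\operatorname{Var}(X^\top HX)^{1/2}\le C\sqrt{\log d}\,\|H\|_{\rm F},$$
so $\tau_d\le C\sqrt{\log d}$. Seminorms follow by approximation.

**(F4)** $\mathbb E_\pi F\le\min F+d$. Indeed, for a minimizer $\hat\theta$, convexity gives $F(\theta)-F(\hat\theta)\le\langle\nabla F(\theta),\theta-\hat\theta\rangle$, and the right side has mean $d$ by integration by parts.

### A.2 Proof of Theorem 3

Translate so that $\bar\theta=0$. Define
$$D_i(x)=f_i(x)-f_i(0)-\langle g_i(0),x\rangle,\qquad\Psi_i(x)=D_i(x)+D_i(-x),\qquad\Psi=\sum_i\Psi_i .$$
These functions are convex and nonnegative, and they vanish at $0$. Moreover $\Psi(x)=\Delta_xF(0)$.

**Lemma 1.** *$\Psi(x)\le\kappa(5d+|x|^2)$ for all $x$.*

*Proof.* The function $\phi(t)=\mathbb EF(tG)$ is convex, so
$$\phi(1)-\phi(0)\le\phi(2)-\phi(1)=\tfrac12\mathbb E\,\Delta_{\sqrt3G}\bar F(0)\le2\kappa d .$$
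Jensen's inequality gives $F\le\bar F$. Hence $\Psi(x)\le\Delta_x\bar F(0)+2(\phi(1)-\phi(0))\le\kappa(1+|x|^2+4d)$. ∎

Let $m_i$ be $1/n$ plus a median of $\Psi_i(sG)$. Define the symmetric convex sets
$$K_i=\{\Psi_i\le m_i\},\qquad K=\{|x|\le4s\sqrt d\}\cap\bigcap_iK_i .$$

**Lemma 2.** *(a) $K_i$ contains the ball of radius $s/2$ about $0$. (b) $\pi(K/4)\ge1-\delta$. (c) $\mathbb E\Psi_i(G)\le m_i/2$. (d) $\sum_im_i\le C\kappa ds^2$.*

*Proof.* (a) The set $K_i/s$ has Gaussian measure at least $\frac12$. If it missed a point of norm at most $\frac12$, it would lie in a symmetric slab of width $1$, whose Gaussian measure is below $\frac12$.

(b) Let $\|\cdot\|_i$ be the gauge of $K_i/s$. By (F1), $\mathbb E\|G\|_i\le C$. By (F3), $\mathbb E_\pi\|x\|_i\le C\log d$. Markov's inequality and (F1) then give
$$\pi(\|x\|_i>s/4)\le e^{-cs/\log d}\le\delta/(2n)$$
for $C_1$ large. In the same way $\pi(|x|>s\sqrt d)\le\delta/2$. Take a union bound.

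(c) On $K_i/4$ we have $\Psi_i\le m_i/4$. The complement has Gaussian measure at most $e^{-cs}$ by (F1). By Lemma 1 and the Cauchy–Schwarz inequality, it contributes at most $C\kappa de^{-cs/2}\le1/(4n)\le m_i/4$.

(d) A median of a nonnegative variable is at most twice its mean. Apply Lemma 1. ∎

**Lemma 3.** *With probability at least $1-\varepsilon/5$, we have $\theta^\dagger\in K/4$, $w_i\ge m_i$ for every $i$, and $S\le C\kappa ds^2J$.*

*Proof.* Write $y=\theta^\dagger$. Then $y\in K/4$ with probability at least $1-M_0\delta\ge1-\varepsilon/10$. Fix such a $y$.

Convexity gives $D_i(y\pm2z)\ge2D_i(\pm z)-D_i(-y)$. Therefore
$$\Delta_{2z}f_i(y)=\Delta_{2z}D_i(y)\ge2\Psi_i(z)-2\Psi_i(y)\ge2\Psi_i(z)-m_i/2 .$$
With probability at least $1-n2^{-J}$, every $i$ has some $j$ with $\Psi_i(sG_j)\ge m_i-1/n$. On this event $w_i\ge\frac32m_i$ for all $i$.

For the upper bound, Lemma 1 gives
$$\sum_i\Delta_{2z}f_i(y)\le\Psi(y+2z)+\Psi(y-2z)\le\kappa(10d+2|y|^2+8|z|^2).$$
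We have $|y|\le s\sqrt d$, and $\sum_j|G_j|^2\le4Jd$ with probability at least $1-2^{-J}$. Bound the maximum over $j$ by the sum over $j$. ∎

Let $D_i^*$ be the convex conjugate of $D_i$. Define
$$\mathcal G_i=\{p:D_i^*(p)\le m_i\},\qquad c_i(u)=\sup_{p\in\mathcal G_i}|\langle p,u\rangle| .$$

**Lemma 4.** *If $x\in K_i/2$, then $\partial D_i(x)\subset\mathcal G_i$. For every unit vector $u$,*
$$c_i(u)\le\frac{4m_i}s,\qquad\sum_i\frac{c_i(u)^2}{m_i}\le C\kappa\ell .$$

*Proof.* For $x\in K_i/2$ and $p\in\partial D_i(x)$,
$$D_i^*(p)=\langle p,x\rangle-D_i(x)\le D_i(2x)-2D_i(x)\le m_i .$$

Now fix $u$ and let $r_i=\sup\{r:\Psi_i(ru)\le m_i\}$. By Lemma 2(a), $r_i\ge s/2\ge1$. Every $p\in\mathcal G_i$ satisfies $r|\langle p,u\rangle|\le m_i+\Psi_i(ru)$ for all $r>0$. Hence $c_i(u)\le2m_i/r_i$, which gives the first bound.

For the second, put $W(r)=\sum_{i:\,r_i<r}m_i$. If $r_i<r$, then Jensen's inequality and Lemma 2(c) give
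$$\Delta_{ru}\bar f_i(0)\ge\Psi_i(ru)-\mathbb E\Psi_i(G)\ge m_i/2 .$$
For all other $i$, the left side is nonnegative by convexity. Summing over $i$ and using Assumption A.2 gives $W(r)\le4\kappa r^2$ for $r\ge1$. Together with Lemma 2(d), this yields
$$\sum_i\frac{c_i(u)^2}{m_i}\le4\sum_i\frac{m_i}{r_i^2}=8\int_1^\infty\frac{W(r)}{r^3}\,dr\le C\kappa\int_1^\infty\frac{\min(r^2,ds^2)}{r^3}\,dr\le C\kappa\ell .\qquad∎$$

*Proof of Theorem 3(a).* Define
$$\tilde D_i(x)=\sup_{p\in\mathcal G_i}\{\langle p,x\rangle-D_i^*(p)\},\qquad U(x)=F(0)+\sum_i\big(\langle g_i(0),x\rangle+\tilde D_i(x)\big).$$
The set $\mathcal G_i$ is compact and convex. So $\tilde D_i$ is convex and Lipschitz, and all its subgradients lie in $\mathcal G_i$. Also $\tilde D_i\le D_i$, with equality on $K_i/2$ by Lemma 4. Thus $U\le F$, with equality on $K/2$.

Let $A=K/4$. Let $\nu$ be the probability measure proportional to $e^{-U}$ on a large ball containing $K$, and put $\alpha=\nu(A)$. Since $U=F$ on $2A$, Lemma 2(b) gives $\nu(2A\setminus A)\le2\delta\alpha$. On the other hand, (F1) gives
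$$\nu(2A\setminus A)\ge(1-\alpha)-(1-\alpha)^{3/2}\ge\alpha(1-\alpha)/2 .$$
Hence $\alpha\ge1-4\delta$. Letting the ball grow, we obtain
$$\int e^{-U}\le(1-4\delta)^{-1}\int_Ae^{-F}.$$
It follows that $\tilde\pi$ is well defined, that $\tilde\pi(A)\ge1-4\delta$, and that $\tilde\pi\ge(1-4\delta)\pi$.

Let $\mathcal O$ consist of the interior points of $K/2$ at which all $f_i$ are differentiable. It contains $A$ up to a null set.

For unit $u$, Chebyshev's inequality gives $\tilde\pi(|\langle u,x\rangle|\le2)\ge\frac34(1-4\delta)\ge\frac12$. So $\operatorname{Cov}\tilde\pi\preceq CI_d$ by (F1), and (F2) bounds the Poincaré constant. ∎

*Proof of Theorem 3(b).* Work on the event of Lemma 3. Put $p_i^\dagger=g_i(\theta^\dagger)-g_i(0)$, which lies in $\mathcal G_i$ by Lemma 4. Let $p_i(x)\in\mathcal G_i$ be a measurable subgradient of $\tilde D_i$, and define
$$\tilde g(x,i)=b+\frac S{w_i}\big(p_i(x)-p_i^\dagger\big).$$
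This equals $g(x,i)$ on $\mathcal O$, and its mean over $I$ is $\nabla U(x)$ almost everywhere.

Since $\int\nabla U\,d\tilde\pi=0$, we can write $b=\sum_i(p_i^\dagger-\bar p_i)$, where $\bar p_i=\int p_i\,d\tilde\pi\in\mathcal G_i$. Lemma 4 and $m_i\le w_i$ now give
$$|\tilde g|\le16S/s\le C\kappa d\ell^3 .$$
For unit $u$, the Cauchy–Schwarz inequality gives $\langle b,u\rangle^2\le4S\sum_ic_i(u)^2/w_i$. Therefore
$$\mathbb E_I\langle\tilde g,u\rangle^2\le16S\sum_i\frac{c_i(u)^2}{m_i}\le C\kappa^2d\ell^6 .$$
Both bounds in (2) follow for $C_2$ large. ∎

### A.3 Proof of Theorem 1

**Part (a).** Let $T=(\lceil2\ell\rceil+N)\tau$ be the running time. Then $\Lambda T\le C\kappa^2Nd\ell^9$, which gives the bound on calls. The algorithm aborts with probability at most $e^{-\Lambda T/3}\le\delta$. We condition on an outcome of $(\theta^\dagger,G_1,\dots,G_J)$ for which Theorem 3(b) holds. This does not affect the initial state $(x,v)$.

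*1. Coupling with the ideal process.* Start both processes from the same state and give them the same refreshments. Drive the bounces by one Poisson point process of points $(t,V,I,\xi)$, with Lebesgue intensity in $(t,V)\in(0,\infty)^2$ and independent marks $(I,\xi)$. The ideal process bounces if $V<\langle v,\hat g\rangle$. The algorithm bounces if this holds for its own $\hat g$ and also $V\le\Lambda$.

The two paths agree until the first point at which, for the ideal process, either

- $V\le\Lambda$ and $x\notin\mathcal O$, or
- $\Lambda<V<\langle v,\hat g\rangle$.

The initial law is at most $2M_0\mu$. By invariance, the law of the ideal process obeys the same bound at all times. For unit $u$ we have $\sigma(\langle v,u\rangle>t)\le e^{-t^2/2}$, and $|\hat g|\le3B$. So the expected number of such points before time $T$ is at most
$$2M_0T\big(4\delta\Lambda+3B\sqrt d\,\delta\big). \tag{3}$$
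For $C_0$ large, this is at most $\varepsilon/10$.

*2. Burn-in and correlations.* By Proposition 1 and Theorem 3(a), we can choose $C_3$ so that $\mathsf P_\tau$ has norm at most $\frac12$ on mean-zero functions. The same bound holds for its adjoint. At time $\lceil2\ell\rceil\tau$, the ideal process is therefore within $2M_02^{-2\ell}\le\varepsilon/10$ of $\mu$ in total variation.

From that time on, couple it with a stationary copy. The output positions $Z_1,\dots,Z_N$ of this copy have law $\tilde\pi$ and satisfy
$$|\operatorname{Cov}(\phi(Z_j),\phi(Z_k))|\le2^{-|j-k|}\operatorname{Var}_{\tilde\pi}\phi .$$

*3. Passing from $\tilde\pi$ to $\pi$.* Let $\mathsf K$ be the Markov kernel of a maximal coupling from $\tilde\pi$ to $\pi$. Apply it independently to each $Z_k$ to obtain $\theta_k^*\sim\pi$. The sequence changes with probability at most $4N\delta$. The covariance bound is inherited, because $\operatorname{Var}_{\tilde\pi}(\mathsf K\phi)\le\operatorname{Var}_\pi\phi$.

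On the event where Theorem 3(b) fails, take the $\theta_k^*$ i.i.d. from $\pi$. The conditional marginals are then always $\pi$, so the covariance bound survives removing the conditioning. The errors sum to less than $\varepsilon$.

**Part (b).** Output the positions at times $k\lceil C_4d\ell\rceil\tau$. After each output, redraw $v$ and move $x$ to a uniform point of the ball of radius $\delta/B$ around it. The number of calls is as stated.

Since $U$ is $B$-Lipschitz, each such move multiplies the supremum of the density relative to $\mu$ by at most $e^\delta$. The law of the ideal process thus remains at most $4M_0\mu$. So (3) holds with an extra factor $2$ and the new value of $T$, and it is again at most $\varepsilon/10$ for $C_0$ large.

The set $\mathcal O$ has volume at most $e^{Cd\ell}$. Hence, for a large constant $C'$, the set where the density of $\tilde\pi$ is below $e^{-C'd\ell}$ has $\tilde\pi$-measure at most $5\delta$. Except with probability $20NM_0\delta$, no output of the ideal process lies in this set.

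Given a past whose last output lies outside this set, the state after the move has density at most $e^{Cd\ell}$ relative to $\mu$. For $C_4$ large, Proposition 1 shows that the next output has conditional law within $\delta$ of $\tilde\pi$, and hence within $5\delta$ of $\pi$. The first output is covered by the burn-in bound. Coupling the outputs one at a time with i.i.d. draws from $\pi$ completes the proof. ∎

### A.4 Proof of Corollary 1

Take $\bar\theta=0$, and let $\nu_0$ be uniform on the unit ball around the given point. By Jensen's inequality and (F4), $F(0)\le\min F+d$. On the support of $\nu_0$, Lemma 1 therefore gives
$$F(x)=\Psi(x)+2F(0)-F(-x)\le\min F+2d+\kappa\big(5d+(R+1)^2\big).$$
Assumption A.1 bounds the entropy of $\pi$ by that of $N(0,I_d)$, so the maximum of its density is at least $(2\pi e)^{-d/2}$. Consequently $\nu_0\le M_0\pi$ with $\log M_0\le C\kappa(d\log d+R^2)$.

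Run the algorithm twice, independently, with $N=1$ and accuracy $\varepsilon/4$. The number of passes does not depend on $M_0$. The two outputs are jointly within $\varepsilon/2$ of $\pi\otimes\pi$. Use them as $\theta^\dagger$ and $x$ in a third run, with $M_0=1$ and accuracy $\varepsilon/2$. ∎

### A.5 Proof of Theorem 2

*1. The term $n$.* Let $f_i=|\theta|^2/(2n)$, and add $\pm4\langle e_1,\theta\rangle$ to one loss, with the index and the sign chosen uniformly. Then $\pi=N(\mp4e_1,I_d)$. If $Q\le n/2$, the algorithm misses the modified loss with probability at least $\frac12$. Its first output then lies on the wrong side of $e_1^\perp$ with overall probability at least $\frac14$. This contradicts the accuracy guarantee, so $Q>n/2$.

*2. A hard family.* Put $p=1+\lceil\log_2N\rceil\le d$ and $k=\lfloor d/p\rfloor$. Split the first $kp$ coordinates of $\theta$ into blocks $\theta^{(1)},\dots,\theta^{(k)}\in\mathbb R^p$.

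Let $\mathcal Z$ be the set of the $2^{p-1}\ge N$ pairs of opposite orthants in $\mathbb R^p$. Let $z(x)$ be the pair containing $x$, with the convention $\operatorname{sgn}0=1$. Fix a smooth $\chi:\mathbb R\to[0,1]$ that is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and put $\psi(x)=\prod_{j\le p}\chi(4p|x_j|)$. For signs $\omega\in\{\pm1\}^{[k]\times\mathcal Z}$ and $i\le k$, define
$$\phi_i(\theta)=\omega_{i,z(\theta^{(i)})}\operatorname{sgn}(\theta^{(i)}_1),\qquad f_i(\theta)=|\theta^{(i)}|^2+a\,\phi_i(\theta)\,\psi(\theta^{(i)}).$$
Add the squares of the leftover coordinates to $f_1$, and set the remaining losses to zero.

The function $\psi$ vanishes to infinite order on the coordinate hyperplanes, and $\|\nabla^2\psi\|_{\rm op}\le Cp^3$. Take $a=c/p^3$ with $c$ small. Then the losses are smooth and convex, and $I_d\preceq\nabla^2F\preceq3I_d$. The minimizer is $0$, so $\mathbb E_\pi|\theta|^2\le\mathbb E_\pi\langle\nabla F,\theta\rangle=d$. The instance is therefore admissible, Assumption A.1 following from the Brascamp–Lieb inequality.

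Under $\pi$ the blocks are independent. Each pair in $\mathcal Z$ contains one orthant with $\phi_i=1$ and one with $\phi_i=-1$, so $z(\theta^{(i)})$ is uniform on $\mathcal Z$. For $x\sim N(0,I_p/2)$, a union bound gives $\mathbb E\psi(x)\ge\frac12$. Hence
$$\mathbb E_\pi\phi_i=-\frac{\mathbb E\sinh(a\psi(x))}{\mathbb E\cosh(a\psi(x))}\le-\frac a4 .$$

*3. What an effective sample must satisfy.* For $N$ points, let $H$ be the sum of $\sum_i\phi_i$ over the points. Let $n_{i,z}$ count the points whose $i$th block lies in $z$, and put $V=\sum_{i,z}n_{i,z}^2$. For the sequence $(\theta_t^*)$, inequality (1) gives
$$\mathbb EH\le-akN/4,\qquad\operatorname{Var}H\le3kN,\qquad\mathbb EV\le k\big(N^2/|\mathcal Z|+3N\big)\le4kN .$$
By the inequalities of Chebyshev and Markov, for every $\omega$ the actual outputs satisfy
$$H\le-akN/4+\sqrt{30kN}\quad\text{and}\quad V\le40kN \tag{4}$$
with probability at least $0.7$.

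*4. What $Q$ calls can achieve.* Draw $\omega$ uniformly. The answer to a call depends on at most one sign, which we reveal to the algorithm. Write $H=\sum_{i,z}\omega_{i,z}n'_{i,z}$, where $n'_{i,z}$ is determined by the outputs and $|n'_{i,z}|\le n_{i,z}$.

The revealed signs contribute at least $-\sqrt{QV}$. Given the algorithm's randomness and the revealed signs, the other signs are independent and uniform. Their contribution is therefore nonnegative with probability at least $\frac12$. This event meets (4) with positive probability, so
$$a\sqrt{kN}/4\le\sqrt{40Q}+\sqrt{30}.$$
Thus $Q+1\ge ca^2kN\ge cNd/p^7$. Combine this with $Q>n/2$. ∎

### A.6 Proof of Theorem 4

In this proof, constants may depend on $L$. For the check loss,
$$\Delta_hF(\theta)=\sum_i\big(|X_i^\top h|-|Y_i-X_i^\top\theta|\big)_+=\int_0^\infty N(A_t)\,dt,$$
where $A_t=\{(x,y):|y-x^\top\theta|\le t<|x^\top h|\}$ and $N(A)$ counts the observations in $A$. The following three statements hold together with probability at least $1-1/n$.

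- The sets $A_t$ and $\{|x^\top h|>t\}$, over all $\theta,h,t$, form a class of VC dimension $O(d)$. The relative deviation inequalities (Vapnik, 1998) give, for every set $A$ in this class,
$$\tfrac12n\mathbb P(A)-Cd\log n\le N(A)\le2n\mathbb P(A)+Cd\log n .$$
- For every unit $u$ and every set $\mathcal I$ of $O(d\log n)$ indices, $\sum_{i\in\mathcal I}|X_i^\top u|\le Cd\log^{3/2}n$. This is a sub-Gaussian union bound over signed index sets and a net of the sphere.
- The subgradient $b^*=-\sum_iX_i(q-\mathbf 1\{e_i<0\})$ of $F$ at $\theta^*$ satisfies $|b^*|\le C\sqrt{n(d+\log n)}$. It is a sum of independent centered sub-Gaussian vectors.

*1. Upper bound.* Choose $t_0=C|h|\sqrt{\log n}$ so that $\mathbb P(|X^\top h|>t_0)\le1/n$. Then only $O(d\log n)$ indices have $|X_i^\top h|>t_0$. Also $\mathbb P(A_t)\le2Lt\,\mathbb P(|X^\top h|>t)$. Splitting the integral at $t_0$ gives, for all $\theta$ and $h$,
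$$\Delta_hF(\theta)\le2Ln|h|^2+Cd\log^{3/2}n\,|h|\le C(1+n|h|^2). \tag{5}$$

*2. Lower bound.* Let $\mathcal B$ be the ball of a small constant radius $r_0\le1$ about $\theta^*$. Take $\theta\in\mathcal B$ and $0<|h|\le r_0$. By the Paley–Zygmund and Chebyshev inequalities, the event
$$\{|X^\top h|>|h|/2,\ \ |X^\top(\theta-\theta^*)|\le1/2\}$$
has probability at least $c$. So $\mathbb P(A_t)\ge ct$ for $t\le|h|/2$, and
$$\Delta_hF(\theta)\ge cn|h|^2-Cd\log n\,|h|\ge c'n|h|^2-C. \tag{6}$$

*3. Posterior mass of $\mathcal B$.* For $|h|=r_0/2$,
$$F(\theta^*+2h)-F(\theta^*)=2\big(F(\theta^*+h)-F(\theta^*)\big)+\Delta_hF(\theta^*+h)\ge cn,$$
by (6) and the bound on $b^*$. By convexity, $\pi$ is proper and $F\ge\min F+cn$ outside $\mathcal B$. Then (F4) and Markov's inequality give $\pi(\mathcal B)\ge0.9$.

*4. Covariance.* Let $A',A''\subset\mathcal B$ be at distance at least $t$. Apply (6) at midpoints and use the Prékopa–Leindler inequality to get
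$$\pi(A')\pi(A'')\le e^{C-cnt^2}.$$
For a unit vector $u$, take $A'$ and $A''$ to be the parts of $\mathcal B$ below the $0.2$-quantile and above the $0.8$-quantile of $\langle u,\theta\rangle$. Each has mass at least $0.1$, so the two quantiles differ by at most $C/\sqrt n$. By (F1), $\operatorname{Cov}\pi\preceq(C/n)I_d$.

Rescaling by $c_L\sqrt n$ now gives Assumption A.1. Since (5) holds at every $\theta$, it survives Gaussian averaging and gives Assumption A.2. ∎

## Appendix B. Proof of Technical Results

### B.1 Proof of Proposition 1

Norms and inner products of functions are those of $L^2(\mu)$. Write $f^\perp=f-\Pi f$, $\hat e=\hat g/|\hat g|$ and $\Gamma=5\lambda$, and let $\mathbb E$ average over $(I,\xi)$. We have $\mathbb E\hat g=\nabla U$ and $B\le|\hat g|\le3B$. By (2),
$$\mathbb E\big[|\hat g|\,\hat e\hat e^\top\big]\preceq\frac1B\Big(\frac{B^2}d+\frac{4B^2}d\Big)I_d=\Gamma I_d. \tag{7}$$

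*1. The semigroup.* Since $U$ is Lipschitz, free transport is a strongly continuous group on $L^2(\mu)$. It preserves $\mathcal C=C_c^\infty(\mathbb R^d\times\mathbb S)$, so $\mathcal C$ is a core. The jump part of $\mathcal L$ is a bounded operator, because the rates are bounded and reflections preserve $\sigma$. Hence $\mathcal L$ generates a strongly continuous semigroup with core $\mathcal C$. Conditioning on the number of rings of a dominating Poisson clock identifies its perturbation series with $\mathsf P_t$.

Integrate by parts in $x$, substitute $v\mapsto R_{\hat g}v$, and use $\mathbb E\hat g=\nabla U$. For $f\in\mathcal C$ and smooth $\psi$, this gives $\langle\mathcal Lf,\psi\rangle=\langle f,\mathcal L^*\psi\rangle$, where
$$\mathcal L^*\psi=-v\cdot\nabla_x\psi+\mathbb E\big[\langle v,\hat g\rangle_-\big(\psi(x,R_{\hat g}v)-\psi(x,v)\big)\big]+\lambda(\Pi\psi-\psi). \tag{8}$$
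Taking $\psi=1$ proves that $\mu$ is invariant. Next,
$$\mathcal L(f^2)-2f\mathcal Lf\ge\lambda\int\big(f(x,v')-f(x,v)\big)^2\sigma(dv').$$
Integrating against $\mu$ gives
$$\langle f,\mathcal Lf\rangle\le-\lambda\|f^\perp\|^2. \tag{9}$$

*2. The Poisson equation.* Let $\mathsf L\varphi=\operatorname{tr}\nabla^2\varphi-\nabla U\cdot\nabla\varphi$. For mean-zero $\rho\in L^2(\tilde\pi)$, let $\mathcal K\rho=\nabla\varphi$, where $\varphi\in H^1(\tilde\pi)$ is the weak solution of $-\mathsf L\varphi=\rho$. The Poincaré inequality gives existence and $\|\mathcal K\rho\|\le\sqrt{C_{\rm P}}\|\rho\|$.

We need two standard facts. First, $\|\nabla^2\varphi\|\le\|\mathsf L\varphi\|$ for $\varphi\in C_c^\infty$, with the Frobenius norm on matrices. For smooth convex $U$ this follows from Bochner's identity, and in general by mollifying $U$.

Second, $\mathsf L(C_c^\infty)$ is dense among mean-zero functions. Suppose $h\in L^2(\tilde\pi)$ is orthogonal to it. Then $he^{-U}$ has distributional Laplacian $-\operatorname{div}(he^{-U}\nabla U)\in H^{-1}_{\rm loc}$. So $h\in H^1_{\rm loc}$ and $\mathsf Lh=0$ weakly. Testing with $\zeta^2h$, for a cutoff $\zeta$, gives $\|\zeta\nabla h\|\le2\|h\nabla\zeta\|$. Letting $\zeta\uparrow1$ shows that $h$ is constant.

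*3. The corrector.* For $f\in L^2(\mu)$, put
$$\rho=\Pi f-\mu(f),\qquad j=\Pi(vf),\qquad\mathcal A(f)=\langle j,\mathcal K\rho\rangle .$$
Then $\operatorname{Var}_\mu f=\|\rho\|^2+\|f^\perp\|^2$ and $\|j\|\le\|f^\perp\|$. So $\mathcal A$ is a bounded quadratic form, with $|\mathcal A(f)|\le\frac12\sqrt{C_{\rm P}}\operatorname{Var}_\mu f$. For $f\in\mathcal C$, its derivative in the direction $\mathcal Lf$ is
$$\dot{\mathcal A}=\langle j,\mathcal K\Pi\mathcal Lf\rangle+\langle\mathcal Lf,v\cdot\mathcal K\rho\rangle .$$

For the first term, (8) gives $\langle\Pi\mathcal Lf,\varphi\rangle=-\langle j,\nabla\varphi\rangle$ for $\varphi\in C_c^\infty(\mathbb R^d)$, and by density for $\varphi\in H^1(\tilde\pi)$. Taking $\nabla\varphi=\mathcal K\Pi\mathcal Lf$ shows that $\|\mathcal K\Pi\mathcal Lf\|\le\|j\|$. The first term is therefore at least $-\|f^\perp\|^2$.

For the second term, take $\varphi\in C_c^\infty(\mathbb R^d)$ and $\psi=v\cdot\nabla\varphi$. By (8),
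$$\mathcal L^*\psi=-v^\top\nabla^2\varphi\,v+\beta-\lambda\,v\cdot\nabla\varphi,\qquad\beta=2\,\mathbb E\big[|\hat g|\langle\hat e,\nabla\varphi\rangle\langle v,\hat e\rangle_-^2\big].$$
Since $\Pi\langle v,\hat e\rangle_-^2=\frac12$, we have $\Pi\mathcal L^*\psi=-\mathsf L\varphi$.

We now bound the fluctuation in $v$, for fixed $x$. The quadratic term has variance at most $2\|\nabla^2\varphi\|_{\rm F}^2$. For $\beta$, the Cauchy–Schwarz inequality and (7) give
$$|\nabla_v\beta|^2\le16\Gamma\,\mathbb E\big[|\hat g|\langle\hat e,\nabla\varphi\rangle^2\langle v,\hat e\rangle_-^2\big].$$
By (7) again, the $\sigma$-average of the right side is at most $8\Gamma^2|\nabla\varphi|^2$. The Poincaré constant of $\sigma$ is $d/(d-1)\le2$, so $\operatorname{Var}_\sigma\beta\le16\Gamma^2|\nabla\varphi|^2$. Using $\lambda\sqrt{C_{\rm P}}\ge1$, we obtain
$$\|(\mathcal L^*\psi)^\perp\|\le\sqrt2\|\nabla^2\varphi\|+(4\Gamma+\lambda)\|\nabla\varphi\|\le\gamma\|\mathsf L\varphi\|,\qquad\gamma=23\lambda\sqrt{C_{\rm P}} .$$
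Consequently,
$$\langle\mathcal Lf,v\cdot\nabla\varphi\rangle\ge\langle\rho,-\mathsf L\varphi\rangle-\gamma\|f^\perp\|\,\|\mathsf L\varphi\| .$$
Let $-\mathsf L\varphi\to\rho$, which is possible by Step 2. Then $\nabla\varphi\to\mathcal K\rho$. Combining the two terms,
$$\dot{\mathcal A}\ge\|\rho\|^2-\gamma\|f^\perp\|\|\rho\|-\|f^\perp\|^2\ge\tfrac12\|\rho\|^2-\gamma^2\|f^\perp\|^2. \tag{10}$$

*4. Decay.* Put $\eta=\lambda/\gamma^2=1/(529\lambda C_{\rm P})$ and $\mathcal H(f)=\operatorname{Var}_\mu f-\eta\mathcal A(f)$. Then
$$\tfrac12\operatorname{Var}_\mu f\le\mathcal H(f)\le\tfrac32\operatorname{Var}_\mu f .$$
By (9) and (10), the derivative of $\mathcal H$ in the direction $\mathcal Lf$ satisfies
$$\dot{\mathcal H}\le-\lambda\|f^\perp\|^2-\tfrac\eta2\|\rho\|^2\le-\tfrac\eta3\mathcal H(f)\qquad\text{for }f\in\mathcal C .$$
Both sides are continuous in the graph norm of $\mathcal L$, so the inequality extends to its domain. Grönwall's inequality and density give $\operatorname{Var}_\mu(\mathsf P_tf)\le3e^{-\eta t/3}\operatorname{Var}_\mu f$ for all $f\in L^2(\mu)$. Taking square roots proves the proposition. ∎
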